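\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathscr{D}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\title{{\bf Existence and regularity of elastic membranes}\\
{\bf with modulated stiffness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

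\begin{document}

\maketitle

\begin{abstract}
We study closed membranes whose bending rigidity $\beta$, Gaussian rigidity $\gamma$, and spontaneous curvature are functions of a continuous density. The energy is the Canham-Helfrich functional with a density gradient term, and genus, area, volume, and mass are prescribed. If $\sup\gamma<\inf(\gamma+2\beta)$, we identify the relaxed problem for immersed surfaces and prove that it has a minimizer, in every genus and without symmetry or smallness assumptions. If the inequality is reversed, the energy is unbounded below. We also prove that all weak critical points are regular. Their normal is H\"older continuous and their density is $C^1$ even across branch points. They are smooth outside a finite set, wherever the density avoids the endpoints of its admissible range. In genus zero, the infimum over smooth membranes is attained by a finite union of branched spheres, and one sphere does not suffice in general.
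\end{abstract}

\par\emph{MSC 2020:} 49Q10, 49J45, 35B65, 53C42, 74K15

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the equilibrium shapes of \emph{heterogeneous biological membranes}. In the model of \textsc{Canham} \cite{Canham} and \textsc{Helfrich} \cite{Helfrich}, a membrane is a closed surface $\Sigma$ of given area and enclosed volume, whose energy depends on the mean curvature $H$ and the Gauss curvature $K$. If the membrane is a mixture, its material parameters vary with a density $\rho$ of given total mass. This leads to the energy
\beq\label{eq:E}
E_\mu=\int_\Sigma\left(\frac{\beta(\rho)}{2}\big(H-H_0(\rho)\big)^2+\gamma(\rho)K+W(\rho)+\frac\mu2|\nabla\rho|^2\right)\dS,
\eeq
where $W$ is a mixing potential and $\mu>0$. Both the surface and the density are unknown. Energies of this type go back to \textsc{Leibler} \cite{Leibler}. They include the surface phase-field model of \textsc{Elliott \& Stinner} \cite{ES}, and a related evolution system has recently been analyzed by \textsc{Garcke \& Wilke} \cite{GW}.

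\textsc{Brazda, Jankowiak, Schmeiser, \& Stefanelli} \cite{BJSS} single out the existence of minimizers for continuous densities and general material laws as an open problem. They treat its analogue for planar curves, where minimizers exist for $\mu>0$ and may fail to exist for $\mu=0$. The curve model has been studied further in \cite{DLR,DJLR}.

For surfaces with constant coefficients, \textsc{Schygulla} \cite{Schygulla} found embedded minimizing spheres when $H_0=0$. \textsc{Mondino \& Scharrer} \cite{MS} treated spheres with arbitrary $H_0$. They showed that the infimum over branched immersions is attained by a bubble tree which is smooth away from its branch points. See \textsc{Eichmann} \cite{Eichmann} for higher genus and \textsc{Rupp \& Scharrer} \cite{RS} for embeddedness. For heterogeneous membranes, the results of \textsc{Choksi, Morandotti, \& Veneroni} \cite{CMV} and \textsc{Helmers} \cite{Helmers} require axial symmetry, while \textsc{Brazda, Lussardi, \& Stefanelli} \cite{BLS} obtain varifold minimizers for sharply separated phases. \textsc{Olbermann \& R\"oger} \cite{OR} study sharp-interface limits on varying surfaces. We know of no existence or regularity theory for \eqref{eq:E} without symmetry.

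Our aim is to provide such a theory for immersed surfaces. It is governed by the single number
\beq\label{eq:kappa}
\kappa:=\inf(\gamma+2\beta)-\sup\gamma .
\eeq
For $\kappa>0$ we identify the relaxed problem and solve it in every genus (Theorem \ref{thm:existence}). For $\kappa<0$ the infimum is $-\infty$, in every genus and for every $\mu$ (Proposition \ref{prop:unbounded}). On a compact range of densities, the customary condition $-2\beta<\gamma<0$ of \cite{CMV} implies $\kappa>0$.

The form of \eqref{eq:kappa} reflects a difference between curves and surfaces. In two dimensions points have zero capacity, so a small bud and the neck which carries it can choose their densities independently, at no cost in gradient energy. A spherical bud contributes $4\pi(\gamma+2\beta)$ and a catenoidal neck contributes $-4\pi\gamma$. For the same reason a membrane may split into parts of different composition, however large $\mu$ is, so relaxation cannot be avoided (Proposition \ref{prop:fission}).

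Our second main result is the regularity of all weak critical points (Theorem \ref{thm:regularity}). The Euler-Lagrange system is critical in both unknowns. The source of the density equation is merely integrable, and the leading coefficients of the shape equation are a priori discontinuous. We start from the conservation laws found by \textsc{Rivi\`ere} \cite{Riviere} for Willmore surfaces and explained by \textsc{Bernard} \cite{Bernard} through Noether's theorem. We refer to \cite{KS,BR} for point singularities of Willmore surfaces and to \cite{LMR} for a survey of the tools. The new observation is that the gradient term drops out of these laws, while the variable Gaussian rigidity adds exactly one Jacobian. The estimate for the surface then closes without any use of the density equation.

The paper is organized as follows. Section \ref{sec:setting} introduces the minimization problem and its relaxation. Existence and nonexistence are the subject of Section \ref{sec:existence}, and regularity is proved in Section \ref{sec:regularity}. In Section \ref{sec:spheres} we make the relaxed problem explicit in genus zero and obtain embedded minimizers for the surface version of the energy in \cite{BJSS}. Section \ref{sec:conclusion} lists what remains open.

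\section{Mathematical setting}\label{sec:setting}

\subsection{Notation and preliminaries on surfaces}

A \emph{weak immersion} of an oriented surface $\Sigma$ is a map $f\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}(\Sigma;\RR^3)$ such that $|\partial_1f\times\partial_2f|$ is locally bounded away from zero in charts. We write $n$ for its unit normal and define the shape operator $B$ by $dn=df\circ B$. Then $H=\tr B$ and $K=\det B=\frac14H^2-\frac12|B^\circ|^2$, where $B^\circ$ is the trace-free part. The unit sphere with outer normal has $H=2$. Gradients refer to the induced metric in integrals against the area element $\mathrm dS$, and are Euclidean in charts. If $f$ is conformal in a chart, with $|\partial_jf|=e^u$, then
\beq\label{eq:conformal}
\Delta f=-He^{2u}n,\qquad |\nabla n|=e^u|B|,\qquad |\nabla^2f|\le Ce^u(|\nabla n|+|\nabla u|).
\eeq

Let $\Sigma$ be a closed Riemann surface, \emph{possibly disconnected}. A \emph{branched immersion} of $\Sigma$ is a conformal weak immersion of the complement of a finite set with $\int(1+|B|^2)\dS<\infty$. By $\Sigma_g$ we denote the closed connected oriented surface of genus $g$. We use the following known results.

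\begin{enumerate}[(P1)]
\item \emph{Branch points} \cite[Theorem 3.1 and (3.1)]{KL}. A branched immersion belongs to $W^{2,2}\cap W^{1,\infty}(\Sigma)$. In a complex coordinate $z$ centered at any $p\in\Sigma$ one has $u-(m-1)\log|z|\in C^0\cap W^{1,2}$ for an integer $m=m(p)\ge1$, the \emph{multiplicity}. Points with $m\ge2$ are \emph{branch points}. On each component the Li-Yau inequality holds:
\[
4\pi\sum_{f(p)=y}m(p)\le\frac14\int H^2\dS\qquad\text{for all }y\in\RR^3 .
\]

\item \emph{H\'elein's theorem} \cite[Theorem 5.1, Corollary 5.2]{KL}. Let $f_k$ be weak immersions of a disc, conformal for smoothly converging metrics, with bounded area and $\sup_k\int|B_k|^2\dS_k<8\pi$. Along a subsequence, either $f_k-f_k(0)\to0$ locally uniformly, or the conformal factors $u_k$ are locally uniformly bounded.

\item \emph{Bubble-tree compactness} \cite[Theorem 1 and the description of the convergence following it]{CL}, see also \cite{MR} for $g=0$. Let $f_k\colon\Sigma_g\to\RR^3$ be smooth immersions with $\int H_k^2\dS_k$ bounded and with areas converging to $A>0$. Up to translations and a subsequence, there are a branched immersion $f\colon\Sigma\to\RR^3$ of area $A$, a finite set $P\subset\Sigma$, open sets $U_k$ increasing to $\Sigma\setminus P$, and orientation-preserving embeddings $\psi_k\colon U_k\to\Sigma_g$ such that
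\[
f_k\circ\psi_k\rightharpoonup f\quad\text{in }W^{2,2}_{\rm loc}(\Sigma\setminus P).
\]
The $\psi_k$ are conformal rescalings on the bubbles and Deligne-Mumford identifications elsewhere, so the induced complex structures converge smoothly on compact sets. We include in $P$ the branch points and the finitely many points where curvature of mass at least $4\pi$ concentrates. By (P2), the conformal factors are then locally uniformly bounded on $\Sigma\setminus P$.

\item \emph{Diameter bound} \cite{Miura}. The image of a smoothly immersed compact connected surface has diameter at most $C(\int|H|\dS+\text{length of the boundary})$.

\item \emph{Smoothing}, cf.\ \cite[Section 2]{KL}. The mollifications of a weak immersion of a closed surface converge in $W^{2,2}$ and eventually are uniformly Lipschitz, uniformly nondegenerate immersions. Indeed, by Poincar\'e's inequality their gradients are uniformly close to the essential range of $\nabla f$.
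\end{enumerate}

\subsection{Elastic energies with modulated stiffness}

The density takes values in a closed interval $I$, for instance $[0,1]$, $[0,\infty)$, or $\RR$. We assume throughout that $\mu>0$, that $\beta,\gamma,H_0,W\in C^\infty(I)$, and that for some $q\ge1$
\beq\label{eq:laws}
\begin{gathered}
\beta_m:=\inf_I\beta>0,\qquad \beta,\gamma,H_0\text{ and their first derivatives are bounded},\\
|W(s)|+|W'(s)|\le C(1+|s|^q),\qquad W(s)/|s|\to\infty\ \text{ as }|s|\to\infty\text{ in }I.
\end{gathered}
\eeq
If $I$ is compact, this only asks that $\beta>0$, and $W=0$ is allowed. Adding a constant to $\gamma$ leaves $\kappa$ unchanged and, by the Gauss-Bonnet theorem, shifts the energy of all immersions of $\Sigma_g$ by the same amount. We therefore normalize
\beq\label{eq:normal}
\sup_I\gamma=0 .
\eeq
Set
\[
\Phi(s,B):=\frac{\beta(s)}2(H-H_0(s))^2+\gamma(s)K+W(s),\qquad
\Phi^\infty(s,B):=\frac{\beta(s)}2H^2+\gamma(s)K ,
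\]
so that $E_\mu(f,\rho)=\int(\Phi(\rho,B)+\frac\mu2|\nabla\rho|^2)\dS$. The same integral with $\Phi^\infty$ in place of $\Phi$ is denoted by $E^\infty_\mu$. It is invariant under dilations, as is $\D(f,\rho):=\int(|B|^2+|\nabla\rho|^2)\dS$, and $|E^\infty_\mu|\le C\D$. We have
\begin{gather}
\Phi^\infty=\frac{2\beta+\gamma}{4}H^2-\frac\gamma2|B^\circ|^2\ge\frac\kappa4H^2,\label{eq:coercive}\\
-C(1+|H|)\le\Phi-\Phi^\infty\le C(1+|H|+|s|^q).\label{eq:lower}
\end{gather}
Hence, for $\kappa>0$, the integrand $\Phi$ is convex in $B$ and bounded below.

Fix numbers $A,V,M$ such that $V>0$, $36\pi V^2<A^3$, and $M/A$ is an interior point of $I$. The constraints on area, volume, and mass read
\beq\label{eq:constraints}
\mathcal A:=\int\mathrm dS=A,\qquad \mathcal V:=\frac13\int f\cdot n\dS=V,\qquad \mathcal M:=\int\rho\dS=M .
\eeq
The problem under consideration is
\beq\label{eq:problem}
\boxed{e_g:=\inf\big\{E_\mu(f,\rho):\ f\colon\Sigma_g\to\RR^3\text{ a smooth immersion},\ \rho\in C^\infty(\Sigma_g;I),\ \eqref{eq:constraints}\text{ holds}\big\}.}
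\eeq
Competitors exist: stretch and rescale a sphere with $g$ small handles, and take $\rho=M/A$.

\subsection{Generalized membranes}

Along a minimizing sequence, parts of the surface may shrink to points. We now assign an energy to these parts.

A \emph{flat cover} of multiplicity $m$ is a map $z\mapsto R(z^m)$, where $R\colon\CC\to\RR^3$ is real-linear, conformal, and nonzero. A \emph{filling of type} $(h;m_1,\dots,m_l)$ is a weak immersion of $\Sigma_h$ minus $l\ge1$ points, together with an $I$-valued density in $W^{1,2}_{\rm loc}$, with the following behavior at the ends. For a positively oriented coordinate $z$ on the $i$-th end and all large $|z|$, the immersion is a flat cover of multiplicity $m_i$ and the density is constant. We put
\[
c(h;m_1,\dots,m_l):=\inf\{E^\infty_\mu(F):\ F\text{ is a filling of type }(h;m_1,\dots,m_l)\},\qquad\inf\emptyset=+\infty .
\]
This cost depends only on $\beta,\gamma,\mu$. By \eqref{eq:coercive}, it is nonnegative if $\kappa>0$.

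A \emph{generalized membrane of genus $g$} consists of
\begin{enumerate}[(a)]
\item a branched immersion $f\colon\Sigma\to\RR^3$ and a density $\rho\in W^{1,2}(\Sigma;I)$,
\item a finite set $P\subset\Sigma$ containing all branch points, partitioned into \emph{junctions} $J$, on each of which $f$ is constant,
\item an integer $h_J\ge0$ for each junction.
\end{enumerate}
We require that one obtains $\Sigma_g$ by removing a small disc around each point of $P$ and attaching, along the circles of each junction $J$, a connected oriented surface of genus $h_J$. The \emph{type} of $J$ is $(h_J;(m(p))_{p\in J})$, and $c(J)$ is the corresponding cost. The \emph{relaxed energy} is
\beq\label{eq:relaxed}
\overline E_\mu:=E_\mu(f,\rho)+\sum_Jc(J).
\eeq
Let $\bar e_g$ be its infimum under the constraints \eqref{eq:constraints}. The competitors in \eqref{eq:problem} are generalized membranes with $P=\emptyset$, so $\bar e_g\le e_g$.

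\section{Existence and nonexistence}\label{sec:existence}

Our first main result solves the relaxed problem and shows that it is the correct relaxation of \eqref{eq:problem}.

\begin{theorem}[Existence for $\kappa>0$]\label{thm:existence}
Let $\kappa>0$ and $g\ge0$.
\begin{enumerate}[(i)]
\item The infimum $\bar e_g$ is attained by a generalized membrane of genus $g$.
\item $\bar e_g$ is the least value of $\liminf E_\mu(f_k,\rho_k)$ among sequences of smooth pairs on $\Sigma_g$ whose area, volume, and mass converge to $A,V,M$.
\item Suppose that $A^3/(36\pi V^2)\notin\{2,\dots,g+1\}$, which is no restriction for $g=0$. Then $\bar e_g=e_g$, and every minimizing sequence for \eqref{eq:problem} has a subsequence which converges to a minimizer of $\overline E_\mu$ in the sense of Proposition \ref{prop:liminf}.
\end{enumerate}
\end{theorem}

The proof combines a lower bound and an approximation result. Both rest on two local operations.

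\subsection{Surgery on annuli}

Let $\An:=\{1<|z|<4\}$ and $\An^*:=\{\frac12<|z|<8\}$. Cutting along a well-chosen circle, as in the next lemma, is a device of \textsc{Simon} \cite{Simon}.

\begin{lemma}[Cutting]\label{lem:cut}
Let $\ell$ be a flat cover. There are $\eps_0,C>0$ with the following property. Let $f$ be a weak immersion of $\An$ and $\rho$ an $I$-valued density with mean $\bar\rho$, such that $\eps:=\|f-\ell\|_{W^{2,2}(\An)}+\|\nabla\rho\|_{L^2(\An)}\le\eps_0$. Then there is $r\in(2,3)$ such that $(f,\rho)$ can be modified on either one of the two components of $\An\setminus\{|z|=r\}$ so that
\begin{enumerate}[(a)]
\item the result is a weak immersion with density in $W^{1,2}(\An;I)$, equal to $(\ell,\bar\rho)$ near the circle of $\partial\An$ which bounds that component;
\item on that component $|\nabla f|\le C$ and $\D\le C\eps^2$, and the new density lies between $\rho$ and $\bar\rho$.
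\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=f-\ell$. By Fubini's theorem there is $r\in(2,3)$ such that the Cauchy data $(v,\partial_rv)$ on $\{|z|=r\}$ have norm at most $C\eps$ in $H^2\times H^1$. By the trace theorem they are the Cauchy data of some $\tilde v$ on the chosen component with $\|\tilde v\|_{H^{5/2}}\le C\eps$. Let $\chi$ be a cutoff equal to $1$ near the cut and to $0$ near the other boundary circle. Use $\ell+\chi\tilde v$ and $\chi\rho+(1-\chi)\bar\rho$ on that component. Since $H^{5/2}$ embeds into $C^1\cap W^{2,2}$ and $\ell$ has no curvature, the claims follow.
\end{proof}

\begin{lemma}[Turning]\label{lem:turn}
Let $\ell_0,\ell_1$ be flat covers of the same multiplicity $m$, and let $s_0,s_1\in I$. For large $T$ there is a smooth immersion of $\{e^{-T}\le|z|\le1\}$ with a smooth $I$-valued density, equal to $(\ell_0,s_0)$ near the outer circle and to $(\ell_1,s_1)$ near the inner circle, such that $\D=O(1/T)$. The density lies between $s_0$ and $s_1$, and the area is bounded in terms of $\ell_0,\ell_1$ only.
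\end{lemma}

\begin{proof}
The nonzero conformal linear maps $\CC\to\RR^3$ form the connected manifold $(0,\infty)\times SO(3)$. Join the given data by smooth paths $R_t$ and $s_t$, $t\in[0,1]$, constant near the endpoints and with $s_t$ monotone. Set $f(z)=R_t(z^m)$ and $\rho(z)=s_t$, where $t=-T^{-1}\log|z|$. Then $df=(R_t+T^{-1}G(t,z/|z|))\circ d(z^m)$ with a smooth $G$ independent of $T$. For large $T$, the map $f$ is thus an almost conformal immersion with $|\nabla f|\le C|z|^{m-1}$ and $|\nabla n|+|\nabla\rho|=O(1/(T|z|))$. It remains to integrate.
\end{proof}

Lemma \ref{lem:cut} applies near any point $p$ of a branched immersion. With $m=m(p)$, set
\[
f^\delta(z):=\delta^{-m}\big(f(\delta z)-f(p)\big).
\]
By (P1) and \eqref{eq:conformal}, $|\nabla f^\delta|$ is comparable to $|z|^{m-1}$, while $\Delta f^\delta$ and the gradient of the normal tend to zero in $L^2_{\rm loc}(\CC)$ as $\delta\to0$. Along a sequence, $f^\delta$ therefore converges strongly in $W^{2,2}_{\rm loc}$ to a conformal map into a plane with constant normal. The limit is an entire function which vanishes at $0$ and whose derivative has modulus comparable to $|z|^{m-1}$. Hence
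\beq\label{eq:blowup}
f^\delta\to\ell_p\quad\text{in }W^{2,2}(\An^*)\text{ along a sequence }\delta\to0,
\eeq
where $\ell_p$ is a flat cover of multiplicity $m$.

\subsection{Compactness and lower bound}

\begin{prop}[Lower bound]\label{prop:liminf}
Let $\kappa>0$. Let $(f_k,\rho_k)$ be smooth pairs on $\Sigma_g$ with bounded energy, whose area, volume, and mass converge to $A,V,M$. Up to translations and a subsequence, there is a generalized membrane of genus $g$ satisfying \eqref{eq:constraints} such that $f_k$ converges to $f$ as in {\rm(P3)}, $\rho_k\circ\psi_k\rightharpoonup\rho$ in $W^{1,2}_{\rm loc}(\Sigma\setminus P)$, and
\[
\overline E_\mu\le\liminf_{k\to\infty}E_\mu(f_k,\rho_k).
\]
\end{prop}

\begin{proof}
We may assume that the energies converge, and we pass to subsequences freely.

\emph{Step 1: The part which does not collapse.} By \eqref{eq:coercive} and Young's inequality, $\Phi\ge\frac\kappa8H^2+W-C$. Hence the integrals of $H_k^2$, $|\nabla\rho_k|^2$, and $|W(\rho_k)|$ are bounded. By the Gauss-Bonnet theorem, so is $\D(f_k,\rho_k)$. Apply (P3). The translated maps $f_k$ are uniformly bounded by (P4).

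The functions $\rho_k\circ\psi_k$ are bounded in $W^{1,2}_{\rm loc}(\Sigma\setminus P)$. Their weak limit $\rho$ has finite Dirichlet integral and thus belongs to $W^{1,2}(\Sigma;I)$. Area, volume, and mass converge on compact subsets of $\Sigma\setminus P$. Since $f$ has area $A$, the rest of $\Sigma_g$ has arbitrarily small area in the limit if the compact set is large. It then carries little volume, and little mass because $W$ is superlinear. This proves \eqref{eq:constraints}.

\emph{Step 2: Flat annuli.} The measures $(|B_k|^2+|\nabla\rho_k|^2)\dS_k$, pulled back by $\psi_k$, converge to a finite measure on $\Sigma\setminus P$. Its mass on the closure of the annulus $\delta\An^*$ around $p\in P$ tends to zero with $\delta$. Let $\delta_k\to0$ sufficiently slowly along a sequence for which \eqref{eq:blowup} holds at every $p\in P$, and set
\[
\hat f_k(z):=\delta_k^{-m(p)}\big(f_k(\psi_k(\delta_kz))-f(p)\big),\qquad\hat\rho_k(z):=\rho_k(\psi_k(\delta_kz)).
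\]
On $\An^*$ we then have $\hat f_k\to\ell_p$ uniformly and in $W^{1,2}$, the complex structures converge smoothly, and $\D(\hat f_k,\hat\rho_k)\to0$. By (P2) the conformal factors are locally bounded. The first identity in \eqref{eq:conformal} and interior elliptic estimates give
\beq\label{eq:flat}
\|\hat f_k-\ell_p\|_{W^{2,2}(\An)}+\|\nabla\hat\rho_k\|_{L^2(\An)}\to0 .
\eeq

\emph{Step 3: The junctions.} By \eqref{eq:flat}, Lemma \ref{lem:cut} selects a circle in $\delta_k\An$ around each $p\in P$. Let $\Sigma^k$ be the part of $\Sigma$ outside these circles and let $\Omega_k:=\Sigma_g\setminus\psi_k(\Sigma^k)$. The area and the boundary length of $\Omega_k$ tend to zero. Its boundary circles correspond to the points of $P$, so its components define a partition of $P$. We may assume that this partition and the genera $h_J$ of the components do not depend on $k$. By (P4), the images of the components have vanishing diameter. Hence $f$ is constant on each $J$, and we have obtained a generalized membrane of genus $g$.

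Take the component of $\Omega_k$ belonging to $J$. Continue it beyond each boundary circle by the outer modification of Lemma \ref{lem:cut}, and then by $f(p)+\ell_p$ with constant density. After translation by $-f(p)$, this is a filling of the type of $J$. The added parts have $\D\to0$. In view of \eqref{eq:lower}, and since $\int_{\Omega_k}(1+|H_k|)\dS_k\to0$, the energy of $(f_k,\rho_k)$ on $\Omega_k$ is at least $\sum_Jc(J)-o(1)$.

In charts, the integrand of $E_\mu$ is continuous and convex in $(\nabla^2f,\nabla\rho)$, and it becomes nonnegative after a multiple of the area element is added. By Ioffe's theorem \cite{Ioffe}, the energy is lower semicontinuous on compact subsets of $\Sigma\setminus P$. As $\Phi\ge-C$ and no area is lost, exhaustion shows that the energy on $\psi_k(\Sigma^k)$ is at least $E_\mu(f,\rho)-o(1)$. Adding the two bounds concludes the proof.
\end{proof}

\subsection{Approximation by smooth membranes}

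To change the mass without leaving $I$ we use the functions $\theta_+(s):=\tanh(\sup I-s)$ and $\theta_-(s):=\tanh(s-\inf I)$, where $\tanh\infty=1$. For $t\in[0,1]$, the densities $\rho\pm t\theta_\pm(\rho)$ take values in $I$. Under \eqref{eq:constraints} we have $\int\theta_\pm(\rho)\dS>0$, since $M/A$ is interior to $I$. The next result holds for any sign of $\kappa$.

\begin{prop}[Approximation]\label{prop:limsup}
Consider a generalized membrane of genus $g$ satisfying \eqref{eq:constraints}, and for each junction $J$ a filling $F_J$ of its type. There are smooth pairs $(f_k,\rho_k)$ on $\Sigma_g$ whose area, volume, and mass converge to $A,V,M$ and such that
\beq\label{eq:recovery}
E_\mu(f_k,\rho_k)\to E_\mu(f,\rho)+\sum_JE^\infty_\mu(F_J).
\eeq
This remains true if the weak immersion $f$ is conformal only near $P$. For conformal $f$, the pairs $(f_k,\rho_k)$ can be chosen to satisfy \eqref{eq:constraints} exactly, unless $\Sigma$ is connected and $f$ is a branched cover of a round sphere of degree $A^3/(36\pi V^2)\in\{2,\dots,g+1\}$.
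\end{prop}

\begin{proof}
\emph{Step 1: Gluing.} Let $p\in J$, $m=m(p)$, and let $\delta$ be a small member of the sequence in \eqref{eq:blowup}. By the inner modification of Lemma \ref{lem:cut}, rescaled to $\delta\An$, we make the pair equal to $(f(p)+\ell_p,\bar\rho)$ near $\{|z|=\delta\}$. Let $(\ell_1,s_1)$ describe the end of $F_J$ which corresponds to $p$. Lemma \ref{lem:turn}, rescaled to $\{\delta e^{-T}\le|z|\le\delta\}$, leads us to $(f(p)+\ell_1,s_1)$. We continue inwards by this flat pair. For small $\tau>0$, it coincides on an annulus with the end of $f(p)+\tau F_J$, after the coordinate of that end is multiplied by $\tau^{1/m}$. Since $f$ is constant on $J$, all ends of $F_J$ can be attached in this way. The result is a weak immersion of $\Sigma_g$ with a density in $W^{1,2}(\Sigma_g;I)$.

Choose first $\delta$ small, then $T$ large, and then $\tau$ small. On the transition annuli $\D$ becomes arbitrarily small, while $E^\infty_\mu(F_J)$ is not affected by scaling. On all new parts $\int(1+|\rho|^q)\dS$ is small, because $\delta^2|\bar\rho|^q\le C\int_{|z|<4\delta}|\rho|^q\dx\to0$. The removed discs also have small area and energy. With \eqref{eq:lower} and the Cauchy-Schwarz inequality, we obtain \eqref{eq:recovery} and the convergence of the constraints.

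Finally we mollify, using (P5). We can arrange that $(f_k,\rho_k)\to(f,\rho)$ strongly in $W^{2,2}\times W^{1,2}$ on compact subsets of $\Sigma\setminus P$, with uniformly bounded and nondegenerate metrics there. Moreover, $\D(f_k,\rho_k)+\int|\rho_k|^q\dS_k$ is bounded. Conformality has been used only near $P$.

\emph{Step 2: Changing the isoperimetric ratio.} Let $f$ be conformal and not one of the excepted covers, and put $\sigma:=\mathcal V/\mathcal A^{3/2}$. We claim that there are $\phi_\pm\in C_c^\infty(\Sigma\setminus P;\RR^3)$ such that
\beq\label{eq:sigma}
\sigma(f+t\phi_-)<\sigma(f)<\sigma(f+t\phi_+)\qquad\text{for all small }t>0 .
\eeq
This is clear unless the first variation of $\sigma$ vanishes, that is, unless $H\equiv2A/(3V)$. In that case $f$ is smooth by \eqref{eq:conformal}. Along $f+t\varphi n$ we have, at $t=0$,
\[
\mathcal V'=\int\varphi\dS,\qquad\mathcal A'=H\mathcal V',\qquad\mathcal V''=\int H\varphi^2\dS,\qquad\mathcal A''=\int(|\nabla\varphi|^2+2K\varphi^2)\dS,
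\]
and therefore
\[
\frac{2A}3(\log\sigma)''=Q(\varphi):=\int\big(|B|^2\varphi^2-|\nabla\varphi|^2\big)\dS-\frac{H^2}{2A}\Big(\int\varphi\dS\Big)^2 .
\]
It suffices to show that $Q$ takes both signs on $C^\infty(\Sigma)$, because logarithmic cutoffs near $P$ change $Q$ arbitrarily little. Rapidly oscillating functions give $Q<0$.

Next, $Q(1)=\int|B^\circ|^2\dS$. If this vanishes, each component of $\Sigma$ covers a sphere of radius $2/H$, and the total degree is $d=AH^2/(16\pi)=A^3/(36\pi V^2)\ge2$. If $\Sigma$ is disconnected, a nonzero locally constant $\varphi$ with mean zero has $Q(\varphi)>0$. If $\Sigma$ is connected, then $d>g+1$ by assumption, and we argue as in \cite{Hersch,YY}. The Riemann-Roch theorem gives a nonconstant holomorphic map $\Theta\colon\Sigma\to\mathbb S^2\subset\RR^3$ of degree at most $g+1$. After composition with a M\"obius map, $\int\Theta\dS=0$. Then $\sum_iQ(\Theta_i)=8\pi(d-\deg\Theta)>0$, and the claim follows.

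\emph{Step 3: Exact constraints.} By \eqref{eq:sigma} and the intermediate value theorem, there are $t_k\to0$ such that $\sigma(f_k+t_k\phi_\pm)=\sigma(f)$ for one of the two signs. A dilation by a factor tending to $1$ then restores area and volume. The mass is restored by passing to $\rho_k\pm t'_k\theta_\pm(\rho_k)$ with $t_k'\to0$. By \eqref{eq:laws} and the bounds at the end of Step 1, these corrections change the energy by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Since $\Phi\ge-C$ and $c\ge0$, the number $\bar e_g$ is finite. Apply Proposition \ref{prop:limsup} to almost minimizing generalized membranes with almost optimal fillings. A diagonal argument gives smooth pairs with converging constraints and energies tending to $\bar e_g$. By Proposition \ref{prop:liminf}, their limit is a minimizer, and no sequence with converging constraints does better. This proves (i) and (ii). Under the assumption of (iii) the pairs can be chosen to satisfy \eqref{eq:constraints}, so $e_g\le\bar e_g$. The last assertion follows from Proposition \ref{prop:liminf}.
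\end{proof}

\subsection{Nonexistence}

We now show that neither the condition on $\kappa$ nor the relaxation can be dropped. Some explicit fillings are needed.

\begin{lemma}[Minimal fillings]\label{lem:minimal}
For each $s\in I$ there are fillings of type $(0;1,1)$ with $E^\infty_\mu$ arbitrarily close to $-4\pi\gamma(s)$. If $\kappa>0$, then $c(0;1,1)=0$, and $c(0;m)=0$ for every odd $m$.
\end{lemma}

\begin{proof}
The catenoid has two ends of multiplicity one and total curvature $-4\pi$. For $j\ge1$, the Enneper surface $z\mapsto{\rm Re}\int_0^z\big(1-w^{2j},\,i(1+w^{2j}),\,2w^j\big)\,\mathrm dw$ is a minimal immersion of $\CC$ with one end of multiplicity $2j+1$ and total curvature $-4\pi j$. The blow-downs of all these ends converge smoothly on $\An$ to flat covers. Give the surfaces the constant density $s$ and flatten their ends far out by Lemma \ref{lem:cut}. The resulting fillings have energies arbitrarily close to $-4\pi\gamma(s)$ and $-4\pi j\gamma(s)$, respectively. The plane is a filling of type $(0;1)$ with zero energy. The second claim follows from \eqref{eq:normal} and $c\ge0$.
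\end{proof}

For constant coefficients and unrestricted genus, catenoidal necks were used by \textsc{Wojtowytsch} \cite{Woj} to prove unboundedness. With a density, the energy can be unbounded at fixed genus.

\begin{prop}[No lower bound for $\kappa<0$]\label{prop:unbounded}
If $\kappa<0$, then $e_g=-\infty$ for every $g\ge0$.
\end{prop}

\begin{proof}
Choose $s_1,s_2\in I$ with $2\beta(s_1)+\gamma(s_1)<\gamma(s_2)$. As in Step 1 of the proof of Proposition \ref{prop:limsup}, glue one end of a catenoidal filling of density $s_2$ into a round sphere of density $s_1$. After a translation, this is a filling $F$ of type $(0;1)$ with $E_\mu^\infty(F)$ as close as we wish to $4\pi(2\beta(s_1)+\gamma(s_1)-\gamma(s_2))<0$. Take any competitor $(f,\rho)$ in \eqref{eq:problem} and declare $N$ of its points to be junctions of type $(0;1)$. An unbranched connected cover of a sphere has degree one, so Proposition \ref{prop:limsup} gives $e_g\le E_\mu(f,\rho)+NE^\infty_\mu(F)$ for all $N$.
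\end{proof}

\begin{prop}[No connected minimizers]\label{prop:fission}
Let $I=[1,2]$, $H_0(s)=s$, and $\gamma=W=0$. There is a nonempty open set of data $(A,V,M)$ for which, for all $\beta$, $\mu$, and $g$, problem \eqref{eq:problem} has no solution and every minimizer of $\overline E_\mu$ has disconnected $\Sigma$.
\end{prop}

\begin{proof}
Let $x_1,x_2,x_3\in(\frac12,1)$ be distinct. Three round spheres with radii $2x_i$ and densities $1/x_i$ have zero energy and
\[
M=16\pi\sum x_i,\qquad A=16\pi\sum x_i^2,\qquad V=\frac{32\pi}3\sum x_i^3 .
\]
These triples fill an open set, since the Jacobian is a nonzero multiple of a Vandermonde determinant. They satisfy $2A^2<3MV$ by the Cauchy-Schwarz inequality. Let the first two spheres intersect along a circle, and place $g+1$ junctions of type $(0;1,1)$ on it. Attach the third sphere by one more such junction. Lemma \ref{lem:minimal} and Proposition \ref{prop:limsup} show that $e_g=\bar e_g=0$.

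If $\Sigma$ is connected and $E_\mu(f,\rho)=0$, then $\rho$ and $H$ equal the same constant $s$. Hence $M=sA$. Testing the first identity in \eqref{eq:conformal} with $f$ gives $2A=\int Hf\cdot n\dS=3sV$. Thus $2A^2=3MV$, a contradiction.
\end{proof}

\section{Regularity analysis}\label{sec:regularity}

\subsection{Euler-Lagrange equations}

Let $f$ be a branched immersion, $\rho\in W^{1,2}(\Sigma;I)$, and let $P$ be a finite set containing the branch points. We consider the Lagrangian
\[
E_\mu+\lambda_A\mathcal A+\lambda_V\mathcal V+\lambda_M\mathcal M
\]
along variations $(f+t\phi,\rho+t\eta)$. They are \emph{admissible} if $\phi\in C_c^\infty(\Sigma\setminus P;\RR^3)$, $\eta\in W^{1,2}\cap L^\infty(\Sigma)$, and $\rho+t\eta$ is $I$-valued for small $t>0$. From now on, the material laws are evaluated at $\rho$, and repeated indices are summed.

In a conformal chart, define for a pair $Y=(Y_1,Y_2)$ of $\RR^3$-valued maps
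\[
\dot n[Y]:=-e^{-2u}(n\cdot Y_j)\,\partial_jf .
\]
The variation of the normal is $\dot n[\nabla\phi]$. Differentiating $dn=df\circ B$ gives $df\circ\delta B=d(\dot n[\nabla\phi])-d\phi\circ B$. We introduce the moment $\mathsf N=\partial_B\Phi$ and the stress $\mathsf T$,
\begin{align*}
\mathsf N&:=\beta(H-H_0)\Id+\gamma\,(H\Id-B),\\
\mathsf T&:=\Big(\Phi+\frac\mu2|\nabla\rho|^2+\lambda_A+\lambda_M\rho\Big)\Id-\mathsf NB-\mu\,\nabla\rho\otimes\nabla\rho,
\end{align*}
where the last line refers to the induced metric. Both $\mathsf NB$ and $\mathsf T$ are symmetric, and the quadratic terms cancel in
\beq\label{eq:trace}
\tr\mathsf T=-\beta H_0(H-H_0)+2(W+\lambda_A+\lambda_M\rho).
\eeq
Put $N_j:=df(\mathsf N\partial_j)$, $T_j:=df(\mathsf T\partial_j)$, and $(Z_1,Z_2):=\frac{\lambda_V}2(-f\times\partial_2f,\ f\times\partial_1f)$, so that $-\partial_jZ_j=\lambda_Ve^{2u}n$. For admissible $\phi,\eta$ supported in the chart, the \emph{Euler-Lagrange conditions} read
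\begin{align}
\int\Big(N_j\cdot\partial_j\dot n[\nabla\phi]+(T_j+Z_j)\cdot\partial_j\phi\Big)\dx&=0,\label{eq:ELf}\\
\int\Big(\mu\nabla\rho\cdot\nabla\eta+e^{2u}(\partial_s\Phi+\lambda_M)\eta\Big)\dx&\ge0 .\label{eq:ELrho}
\end{align}
We call $(f,\rho)$ a \emph{critical point outside $P$} if these hold in all charts, for some multipliers $\lambda_A,\lambda_V,\lambda_M$.

\begin{lemma}[Multipliers]\label{lem:multipliers}
Let $\kappa>0$ and consider a minimizer of $\overline E_\mu$ under \eqref{eq:constraints}. Either it is a critical point outside $P$, or $H$ is constant and \eqref{eq:ELrho} holds for some $\lambda_M$.
\end{lemma}

\begin{proof}
A small admissible variation which satisfies \eqref{eq:constraints} cannot lower $E_\mu$. Otherwise Proposition \ref{prop:limsup}, which needs conformality only near $P$, would contradict Theorem \ref{thm:existence}(ii). If $H$ is not constant, then $\delta\mathcal A=\int Hn\cdot\phi\dS$ and $\delta\mathcal V=\int n\cdot\phi\dS$ are linearly independent. The directions $\eta=\pm\theta_\pm(\rho)$ change only the mass, with either sign. Hence the linearized constraints map the convex cone of admissible directions onto $\RR^3$, and the Kuhn-Tucker theorem \cite{ZK} provides the multipliers. If $H$ is constant, we fix $f$ and argue in the same way for $\rho$ alone.
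\end{proof}

We can now state our second main result. Its part on critical points does not involve $\kappa$.

\begin{theorem}[Regularity]\label{thm:regularity}
Let $(f,\rho)$ be a critical point outside $P$. Then, for all $p<\infty$,
\[
f\in W^{2,p}(\Sigma),\qquad n\in W^{1,p}(\Sigma),\qquad\rho\in W^{2,p}(\Sigma),\qquad f\in W^{4,p}_{\rm loc}(\Sigma\setminus P).
\]
Moreover, $f$ and $\rho$ are $C^\infty$ on the open set $\{\rho\notin\partial I\}\setminus P$, which is all of $\Sigma\setminus P$ if $I=\RR$. The same conclusions hold for every minimizer in Theorem \ref{thm:existence}.
\end{theorem}

The proof is local. We work on a small coordinate disc $D$ centered at an arbitrary point of $\Sigma$, of multiplicity $m$, such that $\overline D\setminus\{0\}$ does not meet $P$.

\subsection{A conservation law}

We identify $\RR^3$ with the imaginary quaternions, so that $ab=-a\cdot b+a\times b$ for $a,b\in\RR^3$. For a pair $X=(X_1,X_2)$ we write $\curl X=\partial_1X_2-\partial_2X_1$, and we set $\{a,b\}:=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$.

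\begin{lemma}[Conservation law]\label{lem:law}
There is a quaternion-valued pair $X\in L^2(D)$ of the form $X_j=(\beta(H-H_0)+L)\,\partial_jf$, with $L$ taking values in $\RR^3$, such that on $D$
\begin{align}
\curl X&=\Psi-\{\gamma(\rho),n\},\label{eq:curl}\\
\Div X&=\curl(Xn)=(\curl X)\,n+X_2\,\partial_1n-X_1\,\partial_2n .\label{eq:div}
\end{align}
Here $\Psi=e^{2u}\tr\mathsf T+\tilde Z_j\cdot\partial_jf+\partial_jf\times\tilde Z_j$, where $\tilde Z_j=Z_j-v\,\partial_j\log|z|$ for a constant $v\in\RR^3$ which vanishes if $0\notin P$. In particular, $\Psi\in L^t(D)$ for all $t<2$.
\end{lemma}

\begin{proof}
\emph{Step 1: Translations.} The left-hand side of \eqref{eq:ELf}, with a general $Y$ in place of $\nabla\phi$, defines a distribution on $D\setminus\{0\}$, and \eqref{eq:ELf} says that it is divergence-free. Subtracting its flux around the origin, we find $v\in\RR^3$ and an $\RR^3$-valued distribution $L$ such that
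\beq\label{eq:L}
\int\Big(N_j\cdot\partial_j\dot n[Y]+(T_j+\tilde Z_j)\cdot Y_j\Big)\dx=\langle L,\curl Y\rangle\qquad\text{for all }Y\in C_c^\infty(D\setminus\{0\}).
\eeq
If $0\notin P$, the flux is zero.

\emph{Step 2: $e^uL$ is square integrable.} Note that $N_j\in L^2(D)$ and $e^u(T_j+\tilde Z_j)\in L^1(D)$. Let $r_k=2^{-k}$. On $r_k\An^*$, the function $e^u$ is comparable to $r_k^{m-1}$ and $\|\nabla u\|_{L^2}\le C$, by (P1). By \eqref{eq:conformal},
\[
|\nabla\dot n[Y]|\le Ce^{-u}\big(|\nabla Y|+|Y|(|\nabla n|+|\nabla u|)\big).
\]
Consequently, for $Y$ supported in $r_k\An^*$,
\[
|\langle L,\curl Y\rangle|\le Cr_k^{1-m}a_k\big(\|Y\|_{L^\infty}+\|\nabla Y\|_{L^2}\big),\qquad
a_k:=\|N\|_{L^2(r_k\An^*)}+\|e^u(T+\tilde Z)\|_{L^1(r_k\An^*)},
\]
and $\sum a_k^2<\infty$. By a theorem of \textsc{Bourgain \& Brezis} \cite[Theorem 3$'$]{BB}, every $\varphi\in L^2(r_k\An)$ with mean zero equals $\curl Y$ for some $Y\in W_0^{1,2}\cap L^\infty(r_k\An)$ with $\|Y\|_{L^\infty}+\|\nabla Y\|_{L^2}\le C\|\varphi\|_{L^2}$. By scaling, $C$ is independent of $k$. Testing with mollifications of such $Y$, we obtain by duality
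\[
\|L-L_k\|_{L^2(r_k\An)}\le Cr_k^{1-m}a_k,
\]
where $L_k$ is the mean of $L$ on $r_k\An$. Consecutive annuli overlap, so the numbers $b_k:=r_k^m|L_k|$ satisfy $b_{k+1}\le2^{-m}b_k+C(a_k+a_{k+1})$. Thus $\sum b_k^2<\infty$. Since $\|e^uL\|_{L^2(r_k\An)}\le C(a_k+b_k)$, we have $e^uL\in L^2(D)$ and $X\in L^2(D)$, after shrinking $D$.

\emph{Step 3: Dilations and rotations.} By mollification, \eqref{eq:L} extends to all $Y\in W^{1,2}\cap L^\infty$ with compact support in $D\setminus\{0\}$. Let $\zeta$ and $\omega$ be smooth test functions on $D\setminus\{0\}$ with values in $\RR$ and $\RR^3$. For $Y_j=\zeta\,\partial_jf$ we have $\dot n[Y]=0$, and \eqref{eq:L} becomes
\beq\label{eq:dil}
\curl(-L\cdot\nabla f)=e^{2u}\tr\mathsf T+\tilde Z_j\cdot\partial_jf .
\eeq
For $Y_j=\omega\times\partial_jf$ we have $\dot n[Y]=\omega\times n$. The symmetry of $\mathsf T$ and $\mathsf NB$ gives $\partial_jf\times T_j=0$ and $\partial_jn\times N_j=0$. Hence \eqref{eq:L} becomes
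\[
\int\Big(\partial_1\omega\cdot(n\times N_1+L\times\partial_2f)+\partial_2\omega\cdot(n\times N_2-L\times\partial_1f)+\omega\cdot(\partial_jf\times\tilde Z_j)\Big)\dx=0 .
\]
From $n\times\partial_1f=\partial_2f$ and the symmetry of $B$ we get
\beq\label{eq:cof}
H\partial_1f-\partial_1n=-n\times\partial_2n,\qquad H\partial_2f-\partial_2n=n\times\partial_1n .
\eeq
It follows that $n\times N_1=\beta(H-H_0)\partial_2f+\gamma\,\partial_2n$ and $n\times N_2=-\beta(H-H_0)\partial_1f-\gamma\,\partial_1n$. Therefore
\beq\label{eq:rot}
\curl\big(\beta(H-H_0)\nabla f+L\times\nabla f+\gamma\nabla n\big)=\partial_jf\times\tilde Z_j .
\eeq
Equations \eqref{eq:dil} and \eqref{eq:rot} are the real and imaginary parts of $\curl(X+\gamma\nabla n)=\Psi$. The integrability of $\Psi$ follows from \eqref{eq:trace} and $|\tilde Z|\le C/|z|$. As $X+\gamma\nabla n\in L^2$, logarithmic cutoffs extend the equation across the origin. This proves \eqref{eq:curl}.

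Finally, $\partial_2f=-\partial_1f\,n$ and $n^2=-1$, so $X_2=-X_1n$ and $X_1=X_2n$. This is the first equality in \eqref{eq:div}. The second follows by mollifying $n$, since $X\in L^2$ and $\curl X\in L^1$.
\end{proof}

\subsection{Decay and higher regularity}

We use Wente's inequality \cite{Wente}: if $\xi\in W^{1,2}_0$ solves $\Delta\xi=\{a,b\}$ on a disc, then $\|\nabla\xi\|_{L^2}\le C\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$. We also record that \eqref{eq:cof} implies
\beq\label{eq:n}
\Delta n=\Div(H\nabla f)+2\,\partial_1n\times\partial_2n,
\eeq
and that $|H\nabla f|\le C(|X|+1)$, because $|X_j|\ge\beta_m|H-H_0|e^u$.

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
\emph{Step 1: Decay of the curvature.} Fix $\alpha\in(\frac12,1)$. Let $D_r\subset D$ be a disc of radius $r$ with arbitrary center, and write $\|\cdot\|_r$ for the norm of $L^2(D_r)$. Given $\eps\in(0,1)$, we have $\|\nabla n\|_r+\|\nabla\rho\|_r\le\eps$ for small $r$, uniformly in the center.

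Decompose $X=\nabla\xi+X'$ orthogonally in $L^2(D_r)$, where $X'$ is the rotated gradient of the solution of $\Delta\xi'=\curl X$ in $W^{1,2}_0(D_r)$. As $\Psi\in L^t$ for all $t<2$, its norm in $H^{-1}(D_r)$ is at most $Cr^\alpha$. So \eqref{eq:curl} and Wente's inequality give
\[
\|X'\|_r\le C\eps\|\nabla n\|_r+Cr^\alpha .
\]
By \eqref{eq:div}, $\Delta\xi=\curl(Xn)=-\{\xi,n\}+\curl(X'n)$. Let $\xi_h$ be the harmonic function with the boundary values of $\xi$. Then $\|\nabla(\xi-\xi_h)\|_r\le C\eps\|X\|_r+\|X'\|_r$ and $\|\nabla\xi_h\|_{r/2}\le\frac12\|\nabla\xi_h\|_r\le\frac12\|X\|_r$. The same comparison applies to \eqref{eq:n}. Altogether,
\begin{align*}
\|X\|_{r/2}&\le\tfrac12\|X\|_r+C\eps\big(\|X\|_r+\|\nabla n\|_r\big)+Cr^\alpha,\\
\|\nabla n\|_{r/2}&\le\big(\tfrac12+C\eps\big)\|\nabla n\|_r+C\|X\|_r+Cr .
\end{align*}
For $y(r):=\|X\|_r+\sqrt\eps\,\|\nabla n\|_r$ this yields $y(r/2)\le(\frac12+C\sqrt\eps)\,y(r)+Cr^\alpha$. Choose $\eps$ with $\frac12+C\sqrt\eps<2^{-\alpha}$ and iterate. We obtain
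\beq\label{eq:morrey}
\int_{D_r}\big(|X|^2+|\nabla n|^2\big)\dx\le Cr^{2\alpha},
\eeq
locally uniformly in the center.

\emph{Step 2: The density.} Let $G:=e^{2u}(\partial_s\Phi+\lambda_M)/\mu\in L^1(D)$. For $0\le\varphi\in C_c^\infty(D)$, insert $\eta=\varphi\min\{1,(\sup I-\rho)/\delta\}$ into \eqref{eq:ELrho}. The term in which the minimum is differentiated is nonpositive. Since $\nabla\rho=0$ almost everywhere on $\{\rho=\sup I\}$, the limit $\delta\to0$ gives $\Delta\rho\le|G|$. The other endpoint is treated in the same way. Hence
\beq\label{eq:rho}
|\Delta\rho|\le|G|\le C\big(1+|\rho|^q+|\nabla n|^2\big).
\eeq
If a nonnegative function has integral at most $Cr^{2\alpha}$ on discs of radius $r$, then its convolution with $1/|z|$ is locally bounded, because $2\alpha>1$. Thus \eqref{eq:morrey} and \eqref{eq:rho} imply that $\nabla\rho$ is locally bounded. In particular, $\rho$ is continuous, and \eqref{eq:ELrho} gives $\Delta\rho=G$ on $\{\rho\notin\partial I\}$.

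\emph{Step 3: Integrability.} Write $\mathcal W^k:=\bigcap_{p<\infty}W^{k,p}_{\rm loc}$. By \eqref{eq:curl} and \eqref{eq:div}, the curl and the divergence of $X$ are locally bounded by $C(|\Psi|+|\nabla n|+|X||\nabla n|)$. The first two terms lie in $L^t$ for all $t<2$, and the last obeys the bound \eqref{eq:morrey}. Representing $X$ by potentials, we find $X\in\mathcal W^0$. Hence $H\nabla f\in\mathcal W^0$. Now \eqref{eq:n}, \eqref{eq:morrey}, and the Calder\'on-Zygmund inequality give $n\in\mathcal W^1$. By \eqref{eq:conformal} and \eqref{eq:rho}, also $f,\rho\in\mathcal W^2$ on all of $D$.

\emph{Step 4: Bootstrap.} Let $0\notin P$, so that $u$ is bounded and $v=0$. Suppose that $X\in\mathcal W^k$ and $\nabla f,\rho\in\mathcal W^{k+1}$, which holds for $k=0$. Each $\mathcal W^k$ is an algebra, so the right-hand sides of \eqref{eq:curl} and \eqref{eq:div} belong to $\mathcal W^k$. Thus $X\in\mathcal W^{k+1}$. As $\beta(H-H_0)$ is the real part of $X_1(\partial_1f)^{-1}$, we get $H\in\mathcal W^{k+1}$, and then $\nabla f\in\mathcal W^{k+2}$ by \eqref{eq:conformal}. Since $\rho\in\mathcal W^2$, this step can always be made for $k=0,1$, which gives $f\in\mathcal W^4$. On $\{\rho\notin\partial I\}$ we also have $\Delta\rho=G\in\mathcal W^k$. There $\rho\in\mathcal W^{k+2}$, and the induction continues indefinitely.

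\emph{Step 5: Minimizers.} By Lemma \ref{lem:multipliers}, only the case of constant $H$ remains. Then $f$ is smooth by \eqref{eq:conformal}. As $H\nabla f$ is bounded, the estimates for $n$ in Steps 1 and 3 hold with $X$ replaced by zero. The arguments for $\rho$ are unchanged.
\end{proof}

\section{Spherical membranes}\label{sec:spheres}

In genus zero the junctions can be eliminated. Let $\mathscr S$ be the set of pairs $(f,\rho)$ satisfying \eqref{eq:constraints}, where $f$ is a branched immersion of a finite disjoint union $\Sigma$ of spheres, all multiplicities are \emph{odd}, and $\rho\in W^{1,2}(\Sigma;I)$. Recall the normalization \eqref{eq:normal}.

\begin{theorem}[The problem in genus zero]\label{thm:spheres}
If $\kappa>0$, then
\[
e_0=\min_{(f,\rho)\in\mathscr S}E_\mu(f,\rho).
\]
Every minimizer in $\mathscr S$ has the regularity stated in Theorem \ref{thm:regularity}, with $P$ equal to its set of branch points.
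\end{theorem}

\begin{proof}
Let $(f,\rho)\in\mathscr S$. Translating a component changes neither the energy nor the constraints. We may thus arrange the components in a chain, linked at unbranched points by junctions of type $(0;1,1)$. We declare each branch point to be a junction of type $(0;m)$. By Lemma \ref{lem:minimal}, this is a generalized membrane of genus zero with $\overline E_\mu=E_\mu(f,\rho)$. Hence $E_\mu(f,\rho)\ge\bar e_0=e_0$.

Conversely, take a minimizer of $\overline E_\mu$ for $g=0$. All components of $\Sigma$ are spheres, and $E_\mu(f,\rho)\le e_0$ because $c\ge0$. It remains to show that each $m=m(p)$ is odd. The immersed sphere constructed in Step 1 of the proof of Proposition \ref{prop:limsup} contains an annulus on which it is a translated flat cover of multiplicity $m$. The mollification converges smoothly there, so by a cutoff we may leave a smaller annulus unchanged. A circle $\{|z|=r\}$ in it bounds an immersed disc on its inner side. By the Gauss-Bonnet theorem, this disc has $\int K\dS=2\pi(1-m)$. Its normal is constant near the boundary, so the same integral is $4\pi$ times a degree. Thus $m$ is odd.

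Finally, the links in the first paragraph can be placed away from any given unbranched point. Theorem \ref{thm:regularity} then gives the regularity at that point.
\end{proof}

We apply this result to the direct analogue for surfaces of the energy in \cite{BJSS}. Put $\rho_0:=M/A$, and let $w_0$ be the minimum of $\frac14\int H^2\dS$ among embedded spheres of area $A$ and volume $V$. By \cite{Schygulla}, this minimum is attained and $w_0<8\pi$.

\begin{prop}[Unbranched and embedded minimizers]\label{prop:embedded}
Let $H_0=\gamma=0$, let $W$ be convex, and let $\mu>0$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\beta(\rho_0)\le\frac32\beta_m$, every minimizer in $\mathscr S$ consists of at most two spheres and has no branch points.
\item If $\beta(\rho_0)\,w_0<8\pi\beta_m$, every minimizer in $\mathscr S$ is a single embedded sphere. For $I=\RR$ it is a smooth solution of \eqref{eq:problem}. If $\beta'(\rho_0)\ne0$, its density is not constant.
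\end{enumerate}
\end{prop}

\begin{proof}
Let $w:=\frac14\int H^2\dS$ for a minimizer. Jensen's inequality and comparison with a constant density give
\[
2\beta_mw+AW(\rho_0)\le e_0\le2\beta(\rho_0)w_0+AW(\rho_0).
\]
Hence $w<12\pi$ in case (i) and $w<8\pi$ in case (ii). By the Li-Yau inequality in (P1), each component contributes at least $4\pi$ to $w$. A component with a self-intersection contributes at least $8\pi$. One with a branch point contributes at least $12\pi$, since multiplicities are odd. Together with Theorem \ref{thm:spheres}, this proves all claims but the last. If $\rho\equiv\rho_0$, then $\frac12\beta'(\rho_0)H^2+W'(\rho_0)+\lambda_M=0$ by \eqref{eq:ELrho}. For $\beta'(\rho_0)\ne0$, the embedded sphere then has constant mean curvature and is round by Alexandrov's theorem. This contradicts $36\pi V^2<A^3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For immersed membranes with a density gradient term, the existence problem raised in \cite{BJSS} is decided by the sign of $\kappa=\inf(\gamma+2\beta)-\sup\gamma$. The energy is unbounded below if $\kappa<0$. If $\kappa>0$, the relaxed problem has a minimizer in every genus, and all minimizers and critical points are regular in the sense of Theorem \ref{thm:regularity}. In contrast with curves, a large value of $\mu$ does not force a constant density, since the membrane can divide.

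Several questions are not settled here. We have not treated the borderline case $\kappa=0$, and for $g\ge1$ the equality $\bar e_g=e_g$ is left open at $g$ values of the isoperimetric ratio. Branch points and self-intersections are excluded only under energy bounds such as those of Proposition \ref{prop:embedded}. We do not know whether branch points actually occur in minimizers.

\end{document}
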